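# Stable vectors on seminorm cylinders: a short proof from two identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fries characterised the α-stable vectors that have a spectral representation on the unit cylinder of a seminorm, found their conditional tail law, and deduced a path prediction formula for aggregated stable moving averages. We give a short, self-contained proof of these results for all 0 < α < 2, including the skewed case α = 1. One Gaussian average of the characteristic function gives both the tail law and the uniqueness of the spectral measure. One scaling identity gives all the representation results.

## 1. The results

### Definitions

Fix 0 < α < 2. Let |·| be the Euclidean norm on ℝᵈ and S its unit sphere. Put g(0) = 0 and, for t ≠ 0,

$$
g(t)=\begin{cases}-|t|^\alpha\big(1-i\tan\frac{\pi\alpha}{2}\,\operatorname{sgn}t\big),&\alpha\ne1,\\[2pt] -|t|-\frac{2i}{\pi}\,t\log|t|,&\alpha=1.\end{cases}
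$$

For α ≠ 1, set $\kappa=0$ and $c_\alpha=(1-\alpha)/\big(\Gamma(2-\alpha)\cos\frac{\pi\alpha}2\big)$. For α = 1, set $\kappa=c_1=2/\pi$. Terms with a factor κ are omitted when κ = 0. Directly from the definition,

$$
g(at)=a^\alpha g(t)-i\kappa\,t\,a\log a\qquad(a>0).\tag{1}
$$

A Borel measure M on ℝᵈ∖{0} is *admissible* if s ↦ g(u·s) is M-integrable for every u. A pair (M, b), with M admissible and b ∈ ℝᵈ, *represents* a random vector X if

$$
\mathbb E\,e^{iu\cdot X}=\exp\Big(\int g(u\cdot s)\,M(ds)+iu\cdot b\Big)\qquad(u\in\mathbb R^d).\tag{2}
$$

The α-stable vectors are those represented by a *spectral pair* (Λ, μ), where Λ is a finite measure on S.

Let p be a seminorm and $C_p=\{p=1\}$ its unit cylinder. We call X *representable on* $C_p$ if it is represented by a pair (M, b) with M concentrated on $C_p$. For symmetric X the definition is modified: M must be symmetric, b = 0, and Re g replaces g both in (2) and in admissibility.

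This is Definition 2.2 of Fries [F]. For non-symmetric X and α = 1, he asks only that Im g(u·s) be integrable for all u. That is equivalent to admissibility, because Im g(2t) − 2 Im g(t) is a nonzero multiple of t.

The *logarithmic case* is the case where α = 1 and X is not symmetric.

Define the radial projection of M onto $C_p$ by

$$
M^p(A)=\int_{\{p>0\}}p(s)^\alpha\,\mathbf 1_A\big(s/p(s)\big)\,M(ds).
$$

We write $M^e$ when p is the Euclidean norm. The finite measure $\Lambda^p$ is the measure $\Gamma^{\|\cdot\|}$ of [F]. Boundaries of subsets of $C_p$ are taken relative to $C_p$.

### Stable vectors

**Theorem 1** ([F, Propositions 2.1, 2.2 and 7.1]). *Let X be α-stable with spectral pair (Λ, μ), and let p be any seminorm.*

**(a)** *For every Borel set $A\subset C_p$ with $\Lambda^p(\partial A)=0$,*

$$
\lim_{x\to\infty}x^\alpha\,\mathbb P\big(p(X)>x,\ X/p(X)\in A\big)=c_\alpha\Lambda^p(A).\tag{3}
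$$

*Hence, for Borel sets $A,B\subset C_p$ with $\Lambda^p(\partial(A\cap B))=\Lambda^p(\partial B)=0$ and $\Lambda^p(B)>0$,*

$$
\lim_{x\to\infty}\mathbb P\Big(\frac X{p(X)}\in A\ \Big|\ p(X)>x,\ \frac X{p(X)}\in B\Big)=\frac{\Lambda^p(A\cap B)}{\Lambda^p(B)}.\tag{4}
$$

**(b)** *Outside the logarithmic case, X is representable on $C_p$ if and only if $\Lambda\{p=0\}=0$. The unique representation is then $(\Lambda^p,\mu)$.*

*In the logarithmic case, X is representable on $C_p$ if and only if $\int|\log p|\,d\Lambda<\infty$. The unique representation is then*

$$
\Big(\Lambda^p,\ \mu-\frac2\pi\int s\log p(s)\,\Lambda(ds)\Big).
$$

In [F], part (a) is stated only for representable X.

### Aggregated moving averages

Let

$$
X_t=\sum_{j=1}^J\sum_{k\in\mathbb Z}d_{j,k}\,\varepsilon_{j,t+k}.
$$

The $\varepsilon_{j,t}$ are independent α-stable variables with scale $\sigma_j>0$, skewness $\beta_j\in[-1,1]$ and zero shift. That is,

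$$
\mathbb E\,e^{iu\varepsilon_{j,t}}=\exp\sum_{\theta=\pm1}w_{j,\theta}\,g(\theta u),\qquad w_{j,\theta}=\sigma_j^\alpha\,\frac{1+\theta\beta_j}{2}.
$$

The aggregation weights $\pi_j$ of [F] are absorbed into the coefficients. We assume that the coefficients are not all zero and that

$$
\sum_{j,k}|d_{j,k}|^\alpha\big(1+\kappa\,\big|\log|d_{j,k}|\big|\big)<\infty.\tag{5}
$$

The summability assumptions of [F] imply (5), since the coefficients of a convergent moving average tend to zero.

For m ≥ 0 and h ≥ 1, define the path and the coefficient *windows* by

$$
Y=(X_{t-m},\dots,X_{t+h}),\qquad v_{j,k}=(d_{j,k+m},\dots,d_{j,k-h}).
$$

Zero windows are omitted from all sums. Let p be a seminorm on $\mathbb R^{m+h+1}$ that vanishes exactly when the first m + 1 coordinates vanish. Put

$$
m_0=\sup\{n\ge0:\ d_{j,l}\ne0\text{ and }d_{j,l+1}=\dots=d_{j,l+n}=0\text{ for some }j,l\}.
$$

**Theorem 2** ([F, Lemmas 3.1–3.3, Propositions 3.1, 3.2 and 4.1]). *The path Y is α-stable, and its spectral measure Λ satisfies*

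$$
\Lambda^p=\sum_{j,k:\ p(v_{j,k})>0}\ \sum_{\theta=\pm1}w_{j,\theta}\,p(v_{j,k})^\alpha\,\delta_{\theta v_{j,k}/p(v_{j,k})}.\tag{6}
$$

**(a)** *The limit (4) holds for Y with the measure (6). In particular it applies to sets $B=V\times\mathbb R^h\subset C_p$, for which the conditioning event depends only on $X_{t-m},\dots,X_t$.*

**(b)** *Outside the logarithmic case, Y is representable on $C_p$ if and only if $m\ge m_0$. In the logarithmic case, it is representable if and only if $m\ge m_0$ and*

$$
\sum_{j,k}|v_{j,k}|\,\Big|\log\frac{p(v_{j,k})}{|v_{j,k}|}\Big|<\infty.\tag{7}
$$

*The representing measure is (6). The shift is $-\frac2\pi\sum_{j,k}\sigma_j\beta_j\,v_{j,k}\log p(v_{j,k})$ in the logarithmic case, and zero otherwise.*

Fries calls the process *past-representable* if Y is representable for some (m, h). For α ≠ 1, part (b) says that this happens exactly when $m_0<\infty$. For α = 1, it happens exactly when, for some $m\ge m_0$ and h ≥ 1, either Y is symmetric or (7) holds.

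## 2. Earlier proofs and what is new

The statements above are due to Fries. The same framework appears in later work [TFT], of which I have seen only the abstract. I know of two earlier routes to the tail limit.

1. Fries constructs a stable random measure on the cylinder and writes X as a stable integral [ST, Theorem 3.5.6]. He expands this integral in a LePage series [ST, Theorem 3.10.1], and then follows the proof of [ST, Theorem 4.4.8].

2. One can quote the regular variation of stable laws and change polar coordinates. For the change of coordinates see [SZM] and [EM], and see [BMM] for radial functions that may vanish. This route also gives Theorem 1(a) without representability, so I do not claim that extension as a new fact. It leaves the analytic work inside the quoted theorem. That theorem is usually obtained from LePage series or from the convergence theory of infinitely divisible laws [Sa, §8].

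Among related results, de Acosta [A] proved that $\lim x^\alpha\mathbb P(p(X)>x)$ exists for seminorms, and Meinguet and Segers [MS] treat the tails of linear processes with regularly varying innovations.

For the representation criteria, [F] also quotes the uniqueness of the spectral measure. The case α = 1 then needs a separate integrability result, [F, Lemma 7.1], proved by covering the cylinder with 2d regions and estimating on each.

**The contribution of this paper is the proof.** It simplifies the earlier arguments in two ways.

- **Tails and uniqueness come from one computation.** We apply a Gaussian difference operator directly to the characteristic function of X/x. No random measure, series representation or convergence theorem for infinitely divisible laws is used. The operator removes all centring terms, so α = 1 needs no separate argument. It is a variant of Khintchine's averaging device from the uniqueness proof of the Lévy–Khintchine formula; see [Sa, Theorem 8.1].

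- **The representation results come from one three-term identity.** If two terms of identity (9) below are integrable, so is the third. This observation replaces the whole proof of [F, Lemma 7.1]. The identity applies to arbitrary measures, so it treats cylinders, moving averages and aggregates together.

Beyond basic analysis and probability, we use only Lévy's continuity theorem combined with the portmanteau theorem [B, §29], in the following form.

> **(L)** If the Fourier transforms of finite measures $\eta_x$ on ℝᵈ converge pointwise to that of a finite measure η, then $\int f\,d\eta_x\to\int f\,d\eta$ for every bounded Borel function f that is continuous η-almost everywhere.

This reduces to the case of probability measures by normalising, and is trivial if η = 0. No theorem about stable laws is assumed beyond the form (2) of their characteristic function.

## 3. Tails

Let ψ(u) be the exponent in (2) for a spectral pair (Λ, μ) of X. Define measures ρ on (0, ∞) and ν on ℝᵈ by

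$$
\rho(dr)=\alpha c_\alpha r^{-1-\alpha}\,dr,\qquad \int f\,d\nu=\int_S\int_0^\infty f(rs)\,\rho(dr)\,\Lambda(ds).
$$

We need one classical integral. For some constant a ∈ ℂ,

$$
g(t)=\int_0^\infty\big(e^{irt}-1-irt\,\mathbf 1_{r\le1}\big)\,\rho(dr)+at.\tag{8}
$$

To verify it, write g(t) = G(−it), where $G(z)=-z^\alpha/\cos\frac{\pi\alpha}2$ for α ≠ 1 and $G(z)=\frac2\pi z\log z$ for α = 1, with principal branches. Let

$$
F(z)=\int_0^\infty(e^{-rz}-1+rz\,\mathbf 1_{r\le1})\,\rho(dr).
$$

Both functions are continuous on Re z ≥ 0, holomorphic on Re z > 0, and zero at 0. Both have second derivative $\alpha c_\alpha\Gamma(2-\alpha)z^{\alpha-2}$; for F this is Euler's integral. So G − F is linear, which gives (8).

**Lemma 3.** *If f is bounded and Borel, vanishes near 0, and is continuous ν-almost everywhere, then $x^\alpha\,\mathbb Ef(X/x)\to\int f\,d\nu$ as x → ∞.*

*Proof.* Let Z be a standard Gaussian vector in ℝᵈ, and put

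$$
D\phi(u)=\phi(u)-\mathbb E\,\phi(u+Z),\qquad W(y)=1-e^{-|y|^2/2}.
$$

The operator D annihilates affine functions and multiplies $u\mapsto e^{iu\cdot y}$ by W(y). Let $\phi_x(u)=x^\alpha e^{\psi(u/x)}$. Fubini's theorem gives two facts:

- $D\phi_x$ is the Fourier transform of the finite measure $x^\alpha W(y)\,\mathbb P(X/x\in dy)$.
- By (8), $D\psi$ is the Fourier transform of the finite measure $W(y)\,\nu(dy)$.

For the second, Fubini applies because the integrand in (8) has modulus at most $(2+t^2)\min(r^2,1)$.

By (1), $x^\alpha\psi(u/x)-\psi(u)$ is linear in u. Also $|e^z-1-z|\le|z|^2$ when Re z ≤ 0. Hence

$$
\phi_x=\psi+(\text{an affine function})+R_x,\qquad |R_x(u)|\le x^\alpha|\psi(u/x)|^2.
$$

Choose γ with α/2 < γ < min(α, 1). The formula for g gives $|\psi(u)|\le K(|u|^\gamma+|u|^2)$ for some constant K. Thus, for x ≥ 1,

$$
|R_x(u)|\le K^2x^{\alpha-2\gamma}\big(|u|^\gamma+|u|^2\big)^2.
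$$

Since α − 2γ < 0, we get $D\phi_x=D\psi+DR_x\to D\psi$ pointwise. Apply (L) to the bounded function f/W, defined to be 0 at the origin. ∎

**Proof of Theorem 1(a).** Let $E_A=\{y:\ p(y)>1,\ y/p(y)\in A\}$. Since $\rho\big((1/c,\infty)\big)=c_\alpha c^\alpha$ for c > 0, integration along rays gives

$$
\nu(E_A)=c_\alpha\Lambda^p(A)\qquad\text{for every Borel }A\subset C_p.
$$

The seminorm p is continuous. So $E_A$ avoids a neighbourhood of 0, and its boundary lies in $C_p\cup E_{\partial A}$. Each ray meets $C_p$ at most once, so $\nu(C_p)=0$. Also $\nu(E_{\partial A})=c_\alpha\Lambda^p(\partial A)=0$. Lemma 3 with $f=\mathbf 1_{E_A}$ gives (3). Dividing (3) for A ∩ B by (3) for B gives (4). ∎

**Uniqueness of the spectral pair.** Apply Lemma 3 to $f(y)=\mathbf 1_{|y|>1}\,\chi(y/|y|)$, with χ continuous on S. The limit is $c_\alpha\int\chi\,d\Lambda$. So the law of X determines Λ, and then (2) determines μ.

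The vector −X has spectral pair (Λ(−·), −μ). It follows that a symmetric X has symmetric Λ and μ = 0.

## 4. Representations

Let q be a seminorm with q(s) > 0. Taking a = q(s) and t = u·s/q(s) in (1) gives

$$
q(s)^\alpha\,g\Big(u\cdot\frac{s}{q(s)}\Big)=g(u\cdot s)+i\kappa\,(u\cdot s)\log q(s).\tag{9}
$$

By the definition of $M^e$, we have $\int H\,dM^e=\int H\,dM$ for every nonnegative or integrable H that is homogeneous of degree α. Take for H, in turn, $p(s)^\alpha\mathbf 1_A(s/p(s))$, then $|s|^\alpha\mathbf 1_{p(s)=0}$, then $|s|^\alpha\,|\log(p(s)/|s|)|$. This shows that whenever $\Lambda=M^e$,

$$
\begin{gathered}
\Lambda^p=M^p,\qquad \Lambda\{p=0\}=0\iff M\{p=0\}=0,\\
\int|\log p|\,d\Lambda=\int|s|^\alpha\Big|\log\frac{p(s)}{|s|}\Big|\,M(ds).
\end{gathered}\tag{10}
$$

**Lemma 4.** *A measure M on ℝᵈ∖{0} is admissible if and only if*

$$
\int|s|^\alpha\big(1+\kappa\,\big|\log|s|\big|\big)\,M(ds)<\infty.
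$$

*If (M, b) represents X, then X is α-stable with spectral pair*

$$
\Lambda=M^e,\qquad\mu=b-\kappa\int s\log|s|\,M(ds).
$$

*Proof.* Each of the two conditions implies $\int|s|^\alpha\,dM<\infty$. For admissibility, this follows from Re g(u·s) = −|u·s|^α with u a coordinate vector.

Take q = |·| in (9). For fixed u, the left side is bounded by a constant times $|s|^\alpha$, so it is integrable. Hence g(u·s) is integrable for all u if and only if κ(u·s) log|s| is. This is the stated equivalence.

Integrating (9) against M shows that the displayed pair represents X. It is therefore the unique spectral pair. ∎

**Proof of Theorem 1(b).** Consider first the definition for non-symmetric X. Suppose (M, b) represents X, with M concentrated on $C_p$. Lemma 4 and (10) give

$$
\Lambda\{p=0\}=0\qquad\text{and}\qquad M=M^p=\Lambda^p.
$$

Formula (2) then determines b. It remains to decide, assuming Λ{p = 0} = 0, whether the only candidate $\Lambda^p$ works.

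Take q = p in (9). The term g(u·s) is bounded on S. So $\Lambda^p$ is admissible if and only if κ(u·s) log p(s) is Λ-integrable for all u. This holds if and only if κ = 0 or $\int|\log p|\,d\Lambda<\infty$. In that event, integrating (9) against Λ shows that

$$
\Big(\Lambda^p,\ \mu-\kappa\int s\log p(s)\,\Lambda(ds)\Big)
$$

represents X. Since $\int|\log p|\,d\Lambda<\infty$ already forces Λ{p = 0} = 0, we obtain the stated criteria.

Now let X be symmetric. The function Im g is odd, so it contributes nothing to (2) for a finite symmetric measure on S. Suppose a symmetric M on $C_p$ represents X in the modified sense. Then $M^e$ is finite and symmetric, and $(M^e,0)$ is a spectral pair of X because $|u\cdot s|^\alpha$ is homogeneous. Thus $\Lambda=M^e$, and (10) again gives Λ{p = 0} = 0 and $M=\Lambda^p$.

Conversely, if Λ{p = 0} = 0, then the symmetric measure $\Lambda^p$ represents X, because

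$$
\int|u\cdot s|^\alpha\,d\Lambda^p=\int|u\cdot s|^\alpha\,d\Lambda=-\psi(u).\qquad∎
$$

**Proof of Theorem 2.** We have $Y=\sum_{j,k}v_{j,k}\,\varepsilon_{j,t+k}$. Place the weights on the windows themselves:

$$
N=\sum_{j,k,\theta}w_{j,\theta}\,\delta_{\theta v_{j,k}}.
$$

The norm of a window lies between its largest absolute entry and $\sqrt{m+h+1}$ times that entry. Each coefficient occurs in m + h + 1 windows. So (5) and Lemma 4 show that N is admissible.

The independent summands of Y have characteristic exponents $\sum_\theta w_{j,\theta}\,g(\theta u\cdot v_{j,k})$. By admissibility these are absolutely summable. Hence the series for Y converges in probability, and (N, 0) represents Y. By Lemma 4, Y is α-stable with

$$
\Lambda=N^e,\qquad\mu=-\kappa\int s\log|s|\,N(ds).
$$

The first relation in (10) is now (6). Part (a) follows from Theorem 1(a). The conditioning event involves only observed values because p is unchanged by adding a vector of its kernel.

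By the second relation in (10), Λ{p = 0} > 0 exactly when some nonzero window begins with m + 1 zeros. The first nonzero entry $d_{j,l}$ of such a window satisfies $d_{j,l+1}=\dots=d_{j,l+m+1}=0$. Conversely, if $d_{j,l}\neq0$ has this property, then $v_{j,l+1}$ is such a window, because h ≥ 1. Therefore

$$
\Lambda\{p=0\}=0\iff m\ge m_0.
$$

Finally, let α = 1. Since $w_{j,1}+w_{j,-1}=\sigma_j>0$, the third relation in (10) turns the logarithmic criterion into (7). When it holds, the shift given by Theorem 1(b) in the logarithmic case is

$$
-\frac2\pi\int s\log|s|\,dN-\frac2\pi\int s\log\frac{p(s)}{|s|}\,dN
=-\frac2\pi\sum_{j,k}\sigma_j\beta_j\,v_{j,k}\log p(v_{j,k}).
$$

Outside the logarithmic case, μ = 0. Part (b) now follows from Theorem 1(b). ∎

**Remark on scope.** For a single moving average, [F, Proposition 3.1] applies the non-symmetric definition whenever α = 1 and β ≠ 0. That reading is also covered, since our argument for this definition never uses asymmetry. The ARMA corollaries and worked examples of [F] are applications of the general results and are not repeated here.
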